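\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The corona theorem for kernel multipliers]{The Corona Theorem for kernel multipliers of the Drury--Arveson space and other Besov--Sobolev spaces on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A kernel multiplier of a Hilbert function space is a function whose products with the normalized reproducing kernels are bounded in norm. We show that the algebra of kernel multipliers of the Drury--Arveson space has no corona, in any finite dimension. The same is true for the Besov--Sobolev spaces $B_2^\sigma$ with $0\le\sigma\le\frac12$, and infinitely many generators are allowed. This settles the higher dimensional corona problem of Sawyer and Wick throughout the complete Pick range. The solutions are constructed directly, without a Toeplitz corona theorem.
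\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's theorem \cite{Car} of 1962 says that bounded analytic functions $f_1,\dots,f_N$ on the disk with
\begin{equation}\label{data}
\inf_z\sum_{j=1}^N|f_j(z)|>0
\end{equation}
admit bounded analytic solutions $g_1,\dots,g_N$ of
\begin{equation}\label{bezout}
\sum_{j=1}^N f_jg_j=1 .
\end{equation}
On the unit ball $\B$ of $\mathbb C^n$, $n\ge2$, Pan, Wang and Yu \cite{PWY} have recently given a counterexample. This leaves the task of finding the algebras of bounded holomorphic functions on $\B$ in which Carleson's theorem survives. The principal positive result is that of Costea, Sawyer and Wick \cite{CSW} for the multipliers of the Drury--Arveson space $H^2_n$, the Hilbert space with kernel $(1-\ip za)^{-1}$.

Sawyer and Wick \cite{SW} later took up the corona problem for a larger algebra. If $\mathcal H$ is a Hilbert function space with kernels $k_a$, its \emph{kernel multipliers} are the functions $f$ with
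\[
\sup_a\frac{\|fk_a\|_{\mathcal H}}{\|k_a\|_{\mathcal H}}<\infty .
\]
They found an equivalent form of the problem in every dimension and proved corona theorems on the disk, but left the case $n\ge2$ open. We solve it for the Drury--Arveson space.

\begin{theorem}\label{DA}
Let $n\ge1$. If $f_1,\dots,f_N$ are kernel multipliers of $H^2_n$ and \eqref{data} holds on $\B$, then \eqref{bezout} has a solution in kernel multipliers of $H^2_n$.
\end{theorem}

These kernel multipliers are exactly the functions whose compositions with the automorphisms of $\B$ form a bounded set in $H^2_n$. For $n=1$ they make up $H^\infty(\mathbb D)$, and Theorem \ref{DA} is Carleson's theorem. For $n\ge2$, Fang and Xia \cite{FX} showed that they need not be multipliers. To our knowledge, even the existence of bounded solutions in Theorem \ref{DA} is then new.

The theorem extends to the Besov--Sobolev spaces $B_2^\sigma(\B)$ with $0\le\sigma\le\frac12$. We define $B_2^\sigma(\B)$ by its reproducing kernel
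\[
k_a(z)=\frac1{(1-\ip za)^{2\sigma}}\quad(\sigma>0),\qquad
k_a(z)=1+\log\frac1{1-\ip za}\quad(\sigma=0).
\]
The endpoints $\sigma=0$ and $\sigma=\frac12$ give the Dirichlet space and $H^2_n$.

\section{The corona problem for kernel multipliers in $\mathbb C^n$}

Put $\widetilde k_a=k_a/\|k_a\|$. For a holomorphic function $f$ on $\B$ with values in $\mathbb C$ or in $\ell^2$, let
\[
\|f\|_{K_\sigma}=\sup_{a\in\B}\|f\widetilde k_a\|_{B_2^\sigma}.
\]
The corresponding spaces are denoted by $K_\sigma$ and $K_\sigma(\ell^2)$. The reproducing property gives $\|f\|_\infty\le\|f\|_{K_\sigma}$. The space $K_\sigma$ is a Banach algebra in an equivalent norm; see \cite{SW} for $\sigma>0$, or Lemma \ref{char} below.

For multipliers of a complete Pick space, the Toeplitz corona theorem turns Hilbert space solutions of \eqref{bezout} into bounded ones. That route is closed here, because the data do not define bounded operators on $B_2^\sigma$. We have to produce a bounded solution of a $\db$ equation by hand.

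\subsection{The theorem for infinitely many generators}

\begin{notation}
We write
\[
\delta(z)=1-|z|^2,\qquad \rho(z,w)=|1-\ip zw|,\qquad d\lambda=\delta^{-n-1}dV,
\]
and $S(a,r)=\{z\in\B:\rho(z,a)\le r\}$. The radial derivative is $R=\sum z_j\,\partial/\partial z_j$. The parameters
\[
s=2\sigma\in[0,1],\qquad l=n+5,\qquad m=3l
\]
are fixed throughout, and $[j]=\min\{j,l\}$. For holomorphic $h$ we set
\[
\mu_h=|\delta^mR^mh|^2 .
\]
The sign $|\cdot|$ also denotes Hilbert space norms. Constants implied by $\lesssim$ depend only on $n$, $\sigma$, the exponents present, and the constants in the hypotheses.
\end{notation}

\begin{theorem}\label{main}
Let $n\ge1$, $0\le\sigma\le\frac12$ and $\eta>0$. Suppose that $f=(f_j)\in K_\sigma(\ell^2)$ satisfies
\[
\|f\|_{K_\sigma}\le1,\qquad |f(z)|\ge\eta\quad(z\in\B).
\]
Then there is $g=(g_j)\in K_\sigma(\ell^2)$ with
\[
\sum_jf_jg_j=1,\qquad \|g\|_{K_\sigma}\le C(n,\sigma,\eta).
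\]
\end{theorem}

Theorem \ref{DA} is the case $\sigma=\frac12$ with finitely many nonzero $f_j$. The usual Gelfand theory argument gives the first corollary.

\begin{corollary}
For $0\le\sigma\le\frac12$, the ball $\B$ is dense in the maximal ideal space of $K_\sigma$.
\end{corollary}

By Lemmas \ref{box} and \ref{char}, the case $\sigma=\frac12$ is also a sufficient condition for solvability in $H^\infty(\B)$ that is checked on one box at a time.

\begin{corollary}
Let $f_1,\dots,f_N\in H^\infty(\B)$ satisfy \eqref{data} and
\[
\int_{S(a,r)}\mu_{f_j}\,\delta\,d\lambda\le Cr\qquad(a\in\B,\ r>0).
\]
Then \eqref{bezout} has a solution in $H^\infty(\B)$ obeying a condition of the same form.
\end{corollary}

\begin{remark}
Some restriction on $\sigma$ is necessary when $n\ge2$. The counterexample in \cite[Theorem 1.1]{PWY} depends only on $z_1,z_2$. For $\sigma\ge1$, expansion in the other variables writes $B_2^\sigma(\B)$ as a direct sum of Hardy and weighted Bergman spaces on $\mathbb B_2$. Those data therefore belong to $K_\sigma$, and $K_\sigma$ has a corona. The range $\frac12<\sigma<1$ is not decided in this paper.
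\end{remark}

\subsubsection{Prior results}
On the disk, $K_\sigma=H^\infty\cap Q_{2\sigma}$ for $0<\sigma<\frac12$, and its corona theorem is due to Nicolau and Xiao \cite{NX}. Sawyer and Wick \cite{SW} extended this to Banach spaces of Besov--Sobolev type on the disk, using Jones' bounded solutions of the $\db$ equation \cite{Jon}. They also proved that for $\sigma>0$ and all $n$, the corona theorem for $K_\sigma$ is equivalent to what they call the convex Poisson property of $B_2^\sigma(\B)$. Theorem \ref{main} thus establishes that property for $0<\sigma\le\frac12$.

In higher dimensions the closest result is the corona theorem of \cite{CSW} for multipliers of $B_2^\sigma(\B)$, $0\le\sigma\le\frac12$, which builds on work of Ortega and F\`abrega \cite{OF}. General bounded data have solutions in $BMOA$ \cite{CSW2}, and Cascante, F\`abrega and Ortega \cite{CFO} solve the division problem in weighted Hardy and Morrey spaces. These last two results do not give bounded solutions.

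\subsection{Plan of the paper}
We begin with the smooth solution $\overline f/|f|^2$ and correct it in three steps.

\begin{enumerate}
\item The $\db$ of this function is linear in $df$, whereas the hypothesis controls squares of derivatives. In Section \ref{riccati} a Riccati equation along rays gives another bounded smooth solution whose $\db$ is quadratic in size. Keeping a function bounded by adding holomorphic increments is an idea found in Uchiyama's proof of the Fefferman--Stein decomposition \cite{Uch}. It is also close in spirit to the work of Berndtsson and Ransford \cite{BR}.

\item In Section \ref{koszul} the Koszul complex, used as in H\"ormander \cite{Hor}, reduces the problem to one equation $\db u=\Xi$ for a $(0,1)$-form $\Xi$. The equations in higher degree are solved by Charpentier's operators $\cK$ \cite{Cha}, whose explicit form we take from \cite{CSW}.

\item We solve the last equation by $u=F^{-1}\cK(F\Xi)$, where $F=e^{\kappa H}$ and $H$ is a holomorphic potential of the data. Such exponential factors go back to Jones \cite{Jon}, and Berndtsson \cite{Ber} used them for interpolation on the ball. At $\sigma=\frac12$ we have no box estimate for the derivatives of $H$. Section \ref{weight} proves one after multiplication by a majorant of $|u|$, and this is enough. It rests on the fact that $H$ acts accretively on $H^2_n$.
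\end{enumerate}

Every operator used commutes with the rotations $z\mapsto e^{i\theta}z$. We therefore differentiate only along these rotations, and no singular kernel is ever differentiated. Sections \ref{schur}--\ref{charp} prepare the estimates, and Section \ref{final} completes the proof. Four routine lemmas are proved in the appendix.

\section{Schur estimates}\label{schur}

We shall often use the identity
\begin{equation}\label{id}
2\re(1-\ip zw)=\delta(z)+\delta(w)+|z-w|^2
\end{equation}
and the triangle inequality for $\rho^{1/2}$ \cite[5.1.2]{Rud}. They imply
\begin{equation}\label{quasi}
\rho(z,a)\lesssim\rho(z,w)+\rho(w,a)\lesssim\frac{\rho(z,w)\rho(w,a)}{\delta(w)} .
\end{equation}
For $\beta>n$ one has $\int_{S(a,r)}\delta^\beta d\lambda\lesssim r^\beta$, and by \cite[1.4.10]{Rud},
\begin{equation}\label{FR}
\int_{\B}\frac{\delta(w)^\beta\,d\lambda(w)}{\rho(z,w)^{\alpha+\beta}}\lesssim
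\begin{cases}\delta(z)^{-\alpha},&\alpha>0,\\ \log(e/\delta(z)),&\alpha=0.\end{cases}
\end{equation}
For $\alpha,\beta\ge0$ define
\[
P_{\alpha,\beta}(z,w)=\frac{\delta(z)^\alpha\delta(w)^\beta}{\rho(z,w)^{\alpha+\beta}},\qquad
\cP_{\alpha,\beta}u(z)=\int_{\B}P_{\alpha,\beta}(z,w)u(w)\,d\lambda(w).
\]
These kernels are bounded, and exponents add when two of them are multiplied. Hence raising an exponent decreases the kernel, up to a constant. Note also that $P_{\alpha,\beta}(w,z)=P_{\beta,\alpha}(z,w)$.

\begin{definition}
A measurable function $W\ge0$ has \emph{type} $(\alpha,\beta)$ if
\[
P_{\alpha,\beta}(z,w)W(w)\lesssim W(z)\qquad(z,w\in\B).
\]
For $u\ge0$ we put
\[
\|u\|_{\cC_s}=\sup_{a\in\B}\int_{\B}u\,|\widetilde k_a|^2\,\delta^s\,d\lambda ,
\]
where $k_a$ is the kernel of $B_2^{s/2}$.
\end{definition}

Types add under products and scale under positive powers.

\begin{lemma}\label{Schur}
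Let $u\ge0$.
\begin{enumerate}
\item[(a)] The functions $P_{\alpha,\beta}(\cdot,a)$ and $\cP_{\alpha,\beta}u$ have type $(\alpha,\beta)$.
\item[(b)] If $W$ has type $(\alpha,\beta)$, $\alpha'>\alpha$ and $\beta'>\beta+n$, then $\cP_{\alpha',\beta'}W\lesssim W$.
\item[(c)] If $\alpha>n+1$ and $\beta>s$, then $\|\cP_{\alpha,\beta}u\|_{\cC_s}\lesssim\|u\|_{\cC_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{quasi}, $P_{\alpha,\beta}(z,w)P_{\alpha,\beta}(w,a)\lesssim P_{\alpha,\beta}(z,a)$, which gives (a). In (b) we have $\cP_{\alpha',\beta'}W\lesssim W\,\cP_{\alpha'-\alpha,\beta'-\beta}1$, and \eqref{FR} applies.

For (c) we check that $W_a=|\widetilde k_a|^2\delta^s$ has type $(s,1)$, uniformly in $a$. If $s>0$, then $W_a=P_{s,s}(\cdot,a)$. If $s=0$, then $|k_a|\approx\log(4/\rho(\cdot,a))\ge\log2$, so \eqref{quasi} gives
\[
|k_a(w)|\lesssim|k_a(z)|\,(\rho(z,w)/\delta(w))^{1/2}.
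\]
Now Fubini's theorem and (b) yield
\[
\int(\cP_{\alpha,\beta}u)W_a\,d\lambda=\int u\,\cP_{\beta,\alpha}W_a\,d\lambda\lesssim\int uW_a\,d\lambda .\qedhere
\]
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{box}
For $u\ge0$,
\[
\|u\|_{\cC_1}\lesssim\sup_{a,r}\frac1r\int_{S(a,r)}u\,\delta\,d\lambda\lesssim\|u\|_{\cC_s}.
\]
Up to a constant, the supremum may be restricted to $\delta(a)\le r\le C\delta(a)$ for an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{comp}
$\displaystyle\int_{\B}P_{0,l}(z,w)P_{1/8,l}(w,a)\,d\lambda(w)\lesssim P_{0,3}(z,a)$.
\end{lemma}

\section{Majorants for derivatives}

The Bergman length of $\zeta\in\mathbb C^n$ at $z$ is given by
\[
|\zeta|_z^2=\frac{|\zeta|^2}{\delta(z)}+\frac{|\ip\zeta z|^2}{\delta(z)^2}.
\]
From $|\ip\zeta w|\le|\ip\zeta z|+|\zeta||w-z|$ and \eqref{id} we get
\begin{equation}\label{metric}
|\ip\zeta w|\lesssim\big(\delta(z)\rho(z,w)\big)^{1/2}|\zeta|_z,\qquad
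|\zeta|_w\lesssim\frac{(\delta(z)\rho(z,w))^{1/2}}{\delta(w)}\,|\zeta|_z .
\end{equation}
A differential form $\omega$ will take values in a Hilbert space, and $\omega_z$ is regarded as a real multilinear alternating map on $\mathbb C^n$. We always write $|\omega|(z)$ for its norm with respect to $|\cdot|_z$.

For holomorphic $h$ define
\[
B_h=\cP_{1/4,l}\,\mu_h,\qquad \Lambda_h=(\cP_{l,l}\,\mu_h)^{1/(2l)} .
\]
These have types $(\frac14,l)$ and $(\frac12,\frac12)$. We agree that $\Lambda_h^0=1$. By Lemma \ref{Schur}(c),
\begin{equation}\label{Lam}
\|\Lambda_h^{2l}\|_{\cC_s}\lesssim\|\mu_h\|_{\cC_s}.
\end{equation}
The following two lemmas hold for Hilbert space valued $h$. Their proofs are in the appendix.

\begin{lemma}\label{deriv}
Let $h$ be holomorphic with $\mu_h\lesssim1$, as is the case when $|h|\lesssim1$. Then $B_h\lesssim1$, $\Lambda_h\lesssim1$, and
\begin{align*}
\delta^j|R^jh|&\lesssim\Lambda_h^{[j]},&&1\le j\le m,\\
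\delta^j|dR^jh|&\lesssim\min\{B_h^{1/2},\Lambda_h^{[j]}\},&&0\le j\le m .
\end{align*}
\end{lemma}

\begin{lemma}\label{char}
For holomorphic $h$ we have $\|h\|_{K_\sigma}^2\approx\|h\|_\infty^2+\|\mu_h\|_{\cC_s}$. Moreover, $K_\sigma$ is an algebra.
\end{lemma}

\subsection{Classes of forms}
From now on $f$ is as in Theorem \ref{main}, and constants may depend on $\eta$. We may assume that $f$ is not constant. We abbreviate
\[
\mu=\mu_f,\qquad B=B_f,\qquad\Lambda=\Lambda_f .
\]
Then $\|\mu\|_{\cC_s}\lesssim1$. The functions $B$ and $\Lambda$ are bounded above, and they are bounded away from zero on compact sets.

Let $e_\theta(z)=e^{i\theta}z$ and $T\omega=\frac d{d\theta}e_\theta^*\omega|_{\theta=0}$. The operator $T$ is a derivation, commutes with $d$, and preserves bidegree. On holomorphic functions $T=iR$.

\begin{definition}
Let $W$ be one of $1$, $B^{1/2}$, $B$. A form $\omega$ belongs to $\cS(W)$ if, for $0\le j\le m$, the form $T^j\omega$ exists, is continuous, and satisfies
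\[
\delta^j|T^j\omega|\lesssim\min\{W,\Lambda^{[j]}\}.
\]
\end{definition}

We have $\cS(B)\subset\cS(B^{1/2})\subset\cS(1)$. Since $\Lambda^{[i]}\Lambda^{[j]}\lesssim\Lambda^{[i+j]}$, the Leibniz rule gives
\begin{equation}\label{prod}
\cS(1)\cdot\cS(W)\subset\cS(W),\qquad \cS(B^{1/2})\cdot\cS(B^{1/2})\subset\cS(B)
\end{equation}
for any bounded real bilinear product of the coefficient spaces. Lemma \ref{deriv} and the chain rule give
\begin{equation}\label{fclass}
f,\ \overline f,\ |f|^{-2}\in\cS(1),\qquad df,\ d\overline f\in\cS(B^{1/2}).
\end{equation}

\section{Charpentier's operators in the Bergman metric}\label{charp}

Put
\[
\triangle(w,z)=\rho(z,w)^2-\delta(z)\delta(w)=\delta(w)^2|w-z|_w^2 .
\]
The quotient $\triangle^{1/2}/\rho$ is the pseudohyperbolic distance. We use the following theorem of Charpentier \cite{Cha}, in the explicit form obtained in \cite[Section 2]{CSW}. For each integer $N>n$ and $0\le q\le n-1$ there is a polynomial $p$ such that, with
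\[
\Phi(w,z)=\frac{(1-\ip wz)^{n-1-q}\delta(w)^q}{\triangle(w,z)^n}
\Big(\frac{\delta(w)}{1-\ip zw}\Big)^{N-n}p\Big(\frac{\delta(z)\delta(w)}{\rho(z,w)^2}\Big),
\]
the operator
\[
(\cK\omega)_z(\zeta_1,\dots,\zeta_q)=\int_{\B}\Phi(w,z)\,\omega_w(w-z,\zeta_1,\dots,\zeta_q)\,dV(w)
\]
satisfies $\db\cK\omega=\omega$ for every $\db$-closed $(0,q+1)$-form $\omega$ of class $C^1$ on $\overline{\B}$. We take $N=2m$. On Hilbert space valued forms $\cK$ acts coordinatewise.

\begin{lemma}\label{K}
Let $\omega$ be a $(0,q+1)$-form and $0\le j\le m$. Suppose that $\omega,\dots,T^j\omega$ are continuous and $O(\delta^{-m-1})$.
\begin{enumerate}
\item[(a)] $T^j\cK\omega=\cK T^j\omega$, and this form is continuous. If $\db\omega=0$ in the sense of distributions, then $\db\cK\omega=\omega$.
\item[(b)] If $\delta^j|T^j\omega|\le W$, where $W$ has some type, then
\[
\delta^j|T^j\cK\omega|\lesssim\cP_{j+q/2,\,m}W .
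\]
\item[(c)] If $q\ge1$ and $\omega\in\cS(B)$, then $\cK\omega\in\cS(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert $|w-z|_w=\triangle^{1/2}/\delta(w)$, and apply \eqref{metric} to each $\zeta_i$. Collecting powers gives
\begin{equation}\label{Kest}
|\cK\omega|(z)\lesssim\int_{\B}P_{q/2,N}(z,w)\Big(\frac{\rho(z,w)}{\triangle(w,z)^{1/2}}\Big)^{2n-1}|\omega|(w)\,d\lambda(w).
\end{equation}
The singularity on the diagonal has order $2n-1$ in $2n$ real variables, and $N-m-1>n$. So the integrands are uniformly integrable for $z$ in a compact set, and $\cK\omega$ is continuous. The formula for $\Phi$ shows that $\cK$ commutes with $e_\theta^*$, and we may differentiate in $\theta$ under the integral.

Let $r_t(z)=tz$ for $0<t<1$. If $\omega$ is closed, then $r_t^*\omega$ is a uniform limit on $\overline{\B}$ of smooth closed forms, by mollification. Hence $\db\cK r_t^*\omega=r_t^*\omega$. The forms $r_t^*\omega$ are $O(\delta^{-m-1})$ uniformly in $t$, so we can let $t\to1$. This proves (a).

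On the pseudohyperbolic ball of radius $\frac12$ about $z$, both $W$ and $\delta$ are comparable to their values at $z$. The singular factor in \eqref{Kest} has bounded $\lambda$-integral over this ball, and it is bounded off the ball. Therefore
\[
\delta^j|\cK T^j\omega|\lesssim\delta^j\cP_{q/2,N}(\delta^{-j}W)=\cP_{j+q/2,N-j}W,
\]
which proves (b). For (c), use (b) and Lemma \ref{Schur}(b) with $W=B$ and with $W=\Lambda^{[j]}$. This is allowed because $j+\frac q2>\max\{\frac14,\frac j2\}$ and $m>l+n$.
\end{proof}

The proof of (c) breaks down when $q=j=0$. That case is the source of the difficulty with bounded solutions.

\section{A Riccati equation on rays}\label{riccati}

We use forms with values in the Hilbert spaces $\bigwedge^k\ell^2$, multiplied by the rule
\[
(x\otimes\omega)\wedge(y\otimes\omega')=(x\wedge y)\otimes(\omega\wedge\omega').
\]
Let $\iota_f$ be contraction with $f$, so that $\iota_fx=\sum f_jx_j$ for $x\in\ell^2$. Wedge products and contractions are bounded bilinear maps, $\iota_f^2=0$, and $\iota_f$ commutes with $\db$. With $\psi=\overline f/|f|^2$ we have
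\begin{equation}\label{homot}
\iota_f(\psi\wedge x)+\psi\wedge\iota_fx=x .
\end{equation}
Set
\[
\xi=\psi\wedge\db\psi=|f|^{-4}\,\overline f\wedge d\overline f .
\]
Then $\iota_f\xi=\db\psi$ by \eqref{homot}, and $d\xi=d(|f|^{-4}\overline f)\wedge d\overline f$. Hence \eqref{prod} and \eqref{fclass} give
\begin{equation}\label{xi}
\psi\in\cS(1),\qquad \db\psi,\ \xi\in\cS(B^{1/2}),\qquad d\xi\in\cS(B).
\end{equation}

\begin{proposition}\label{smooth}
There is a smooth $\ell^2$-valued function $\varphi\in\cS(1)$ with $\iota_f\varphi=1$ and $\db\varphi\in\cS(B)$.
\end{proposition}

\subsection{The radial homotopy}
For $1$-forms and $2$-forms respectively, let
\[
I\omega(z)=\int_0^1\omega_{tz}(z)\,dt,\qquad (I\omega)_z(\zeta)=\int_0^1t\,\omega_{tz}(z,\zeta)\,dt .
\]
This is the operator of the Poincar\'e lemma. It commutes with $T$, and $\omega=dI\omega+Id\omega$ for smooth $1$-forms.

\begin{lemma}\label{I}
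Let $\omega$ be a smooth $p$-form, $p\in\{1,2\}$, and let $W$ have type $(\alpha,\beta)$ with $\alpha<j+\frac{p-1}2$. If $\delta^j|T^j\omega|\le W$ on a ball $\{|z|\le r\}$, then $\delta^j|T^jI\omega|\lesssim W$ on that ball, with a constant independent of $r<1$.
\end{lemma}

\begin{proof}
We have $|z|_{tz}\lesssim1/\delta(tz)$ and $|\zeta|_{tz}\le(\delta(z)/\delta(tz))^{1/2}|\zeta|_z$. Also
\[
\rho(z,tz)\approx\delta(tz)\approx\delta(z)+1-t,
\]
so that $W(tz)\lesssim(\delta(tz)/\delta(z))^\alpha W(z)$. Thus
\[
\delta(z)^j|T^jI\omega|(z)\lesssim W(z)\int_0^1\Big(\frac{\delta(z)}{\delta(tz)}\Big)^{j+\frac{p-1}2-\alpha}\frac{dt}{\delta(tz)}\lesssim W(z).\qedhere
\]
\end{proof}

For $2$-forms the lemma applies to $W=B^{1/2}$, $B$ and $\Lambda^{[j]}$ for every $j\ge0$. For $1$-forms it applies to $W=\Lambda^{[j]}$ when $j\ge1$.

\subsection{Proof of Proposition \ref{smooth}}
Let $0<\varepsilon<1$ be a constant to be chosen. For $z\in\B$ put $x(t)=\xi_{tz}(z)$, and consider the equation in $\bigwedge^2\ell^2$
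\[
y'=\varepsilon\big(x-\ip yx\,y\big),\qquad y(0)=0 .
\]
Inner products are conjugate linear in the second variable. A solution satisfies
\[
(1-|y|^2)'=-2\varepsilon\re\ip yx\,(1-|y|^2).
\]
So $|y|<1$, and the solution exists on $[0,1]$. Define $v(z)=y(1)$. Then $v$ is smooth, $|v|<1$, and $y(t)=v(tz)$ by uniqueness. Consequently
\begin{equation}\label{ric}
v=I\omega,\qquad dv=\omega-Id\omega,\qquad\text{where}\quad \omega=\varepsilon\big(\xi-\ip v\xi\,v\big).
\end{equation}
The form $d\omega$ is the sum of $\varepsilon\,d\xi$ and of $\varepsilon$ times trilinear expressions in $(v,v,d\xi)$ and in $(v,dv,\xi)$.

We claim that $v\in\cS(1)$ and $dv\in\cS(B^{1/2})$ if $\varepsilon$ is small. Fix $r<1$. Let $X_j$ be the least constant such that, on $\{|z|\le r\}$,
\[
\delta^j|T^jdv|\le X_j\min\{B^{1/2},\Lambda^{[j]}\}
\quad\text{and, if }j\ge1,\quad
\delta^j|T^jv|\le X_j\Lambda^{[j]} .
\]
These constants are finite. Apply $T^j$ to \eqref{ric}, expand by the Leibniz rule, and use \eqref{xi}, the bound $|v|<1$ and Lemma \ref{I}. For $j=0$ this gives
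\[
X_0\le C\varepsilon(1+X_0).
\]
For $1\le j\le m$ it gives
\[
X_j\le C\varepsilon(1+X_0)X_j+C(1+X_0+\dots+X_{j-1})^2 .
\]
The first term on the right accounts for the products in which all $j$ derivatives fall on a single factor $v$ or $dv$, and the second for all other products. The constant $C$ is independent of $r$ and $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon\le\frac14$. Then $X_0\le\frac13$, and induction bounds every $X_j$ independently of $r$. This proves the claim.

It now follows from \eqref{prod} that $d\omega\in\cS(B)$, and from Lemma \ref{I} that $Id\omega\in\cS(B)$. Since $\xi$ has bidegree $(0,1)$, the form $\ip v\xi$ has bidegree $(1,0)$. Taking $(0,1)$ parts in \eqref{ric}, we find
\[
\varepsilon\xi-\db v=(Id\omega)^{0,1}\in\cS(B).
\]
Let $\varphi=\psi-\varepsilon^{-1}\iota_fv$. Then $\varphi\in\cS(1)$, $\iota_f\varphi=1$, and
\[
\db\varphi=\iota_f(\xi-\varepsilon^{-1}\db v)\in\cS(B).
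\]
This proves the proposition. \qed

\section{The Koszul complex}\label{koszul}

\begin{proposition}\label{reduce}
There is a $\bigwedge^2\ell^2$-valued $(0,1)$-form $\Xi\in\cS(B)$ with $\db\Xi=0$ and $\iota_f\Xi=\db\varphi$.
\end{proposition}

\begin{proof}
Define smooth $(0,q)$-forms by
\[
\omega_1=\db\varphi,\qquad \gamma_q=\psi\wedge\omega_q,\qquad \omega_{q+1}=\db\gamma_q=\db\psi\wedge\omega_q .
\]
All of them lie in $\cS(B)$, and $\omega_{n+1}=0$. We have $\iota_f\omega_1=0$. If $\iota_f\omega_q=0$, then $\iota_f\gamma_q=\omega_q$ by \eqref{homot}, and so $\iota_f\omega_{q+1}=\db\omega_q=0$. Hence $\iota_f\gamma_q=\omega_q$ for every $q$.

Now put
\[
\Xi_n=\gamma_n,\qquad \Xi_q=\gamma_q-\iota_f\cK\Xi_{q+1}\quad(1\le q<n).
\]
Clearly $\iota_f\Xi_q=\omega_q$. Descending induction with Lemma \ref{K}(a),(c) shows that $\Xi_q\in\cS(B)$ and
\[
\db\Xi_q=\omega_{q+1}-\iota_f\Xi_{q+1}=0 .
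\]
Take $\Xi=\Xi_1$.
\end{proof}

\section{An exponential weight}\label{weight}

Let $d\nu=\mu\,\delta\,d\lambda$. By Lemma \ref{box},
\begin{equation}\label{growth}
\nu(S(a,r))\lesssim r\qquad(a\in\B,\ r>0).
\end{equation}
With a small constant $\kappa>0$ to be fixed shortly, define
\[
H(z)=\int_{\B}\frac{d\nu(a)}{1-\ip za},\qquad F=e^{\kappa H},\qquad
U=\frac{\cP_{0,3}(|F|\mu)}{|F|}.
\]
Summing \eqref{growth} over dyadic values of $\rho(z,a)\ge\delta(z)/2$ gives
\begin{equation}\label{muH}
\mu_H^{1/2}\lesssim\cP_{m,1}\mu\lesssim1 .
\end{equation}

\begin{proposition}\label{damp}
The constant $\kappa$ can be chosen so that $|F|$ has type $(0,\frac18)$ and
\[
U\lesssim1,\qquad \|\Lambda_H^{2l}U\|_{\cC_s}\lesssim1 .
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{The pointwise estimates}
Fix $w\in\B$ and $r\ge\delta(w)/2$. Write $H=H_1+H_2$, where $H_1$ is the integral over $S(w,4r)$. If $z\in S(w,r)$ and $a\notin S(w,4r)$, then $\rho(z,a)\approx\rho(w,a)$, and by \eqref{id},
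\[
|\ip{z-w}a|\le|\ip{z-w}w|+|z-w||a-w|\lesssim(r\rho(w,a))^{1/2}.
\]
Dyadic summation of \eqref{growth} therefore yields, for $z\in S(w,r)$,
\begin{equation}\label{far}
|H_2(z)-H_2(w)|\lesssim\int_{\rho(w,a)>4r}\frac{r^{1/2}\,d\nu(a)}{\rho(w,a)^{3/2}}\lesssim1,
\qquad |R^mH_2(z)|\lesssim r^{-m}.
\end{equation}
In the same way, $|H_1(w)|\le C_0(1+\log(2r/\delta(w)))$. Set $\kappa=1/(8C_0)$. Then
\begin{equation}\label{ratio}
\Big|\frac{F(w)}{F(z)}\Big|\lesssim\Big(\frac r{\delta(w)}\Big)^{1/8}e^{-\kappa\re H_1(z)},\qquad z\in S(w,r).
\end{equation}

By \eqref{id},
\[
\re\frac1{1-\ip za}\ge\frac{\delta(a)}{2\rho(z,a)^2}.
\]
For $z\in S(w,r)$ we have $S(z,r)\subset S(w,4r)$, and so $\re H_1(z)\ge\frac12\Theta_z(r)$, where
\[
\Theta_z(r)=\int_{S(z,r)}P_{0,2}(z,a)\mu(a)\,d\lambda(a).
\]
Taking $r=\rho(z,w)$ in \eqref{ratio}, we obtain for all $z,w\in\B$
\[
P_{0,1/8}(z,w)|F(w)|\lesssim|F(z)|\,e^{-\kappa\Theta_z(\rho(z,w))/2}.
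\]
In particular, $|F|$ has type $(0,\frac18)$. Since $\Theta_z$ is nondecreasing, right continuous and zero near $0$,
\[
U(z)\lesssim\int_0^\infty e^{-\kappa\Theta_z(r)/2}\,d\Theta_z(r)\le\frac2\kappa .
\]

\subsection{The energy of the potential}
The next estimate holds without any growth condition on the measure.

\begin{lemma}\label{energy}
Let $\tau$ be a finite positive measure on $\B$, and let $G(z)=\int(1-\ip za)^{-1}d\tau(a)$. Then, with a constant depending only on $n$ and $\kappa$,
\[
\int_{\B}\mu_G\,e^{-\kappa\re G}\,\delta\,d\lambda\lesssim\tau(\B).
\]
\end{lemma}

\begin{proof}
Multiplication by $\ip\cdot a$ has norm $|a|<1$ on $H^2_n$. Hence multiplication by $(1-\ip\cdot a)^{-1}$ has nonnegative real part. If $\tau$ has compact support, multiplication by $G$ is thus a bounded accretive operator. Applying its contraction semigroup to the function $1$ gives
\[
\|e^{-tG}\|_{H^2_n}\le1\qquad(t\ge0).
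\]
This bound passes to general $\tau$ by pointwise limits. Since $G(0)=\tau(\B)$, the norm equivalence \eqref{norm} gives
\begin{equation}\label{semi}
\int_{\B}|\delta^mR^me^{-tG}|^2\delta\,d\lambda\lesssim\|e^{-tG}\|_{H^2_n}^2-e^{-2t\tau(\B)}\le2t\,\tau(\B).
\end{equation}

For fixed $z$ we have $R^me^{-tG}(z)=e^{-tG(z)}Q_z(t)$, where $Q_z$ is a polynomial of degree at most $m$ with $Q_z'(0)=-R^mG(z)$. All norms on such polynomials are equivalent, and $\re G\ge0$. Therefore
\[
|R^mG(z)|^2e^{-\kappa\re G(z)}\lesssim e^{-\kappa\re G(z)}\int_0^{\kappa/2}|Q_z(t)|^2dt\le\int_0^{\kappa/2}|R^me^{-tG}(z)|^2dt .
\]
Integrate against $\delta^{2m+1}d\lambda$ and use \eqref{semi}.
\end{proof}

\subsection{The box estimate}
The function $1/|F|$ has type $(\frac18,0)$, so $U$ has type $(\frac18,3)$. Equivalently, $P_{3,1/8}(z,w)U(z)\lesssim U(w)$. Hence
\[
\Lambda_H^{2l}U=U\,\cP_{l,l}\mu_H\lesssim\cP_{l-3,\,l-1}(\mu_HU).
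\]
Since $l-3>n+1$, Lemma \ref{Schur}(c) reduces Proposition \ref{damp} to the estimate
\begin{equation}\label{goal}
\|\mu_HU\|_{\cC_s}\lesssim1 .
\end{equation}
If $s<1$, then $\mu_HU\lesssim\cP_{m,1}\mu$ by \eqref{muH}, and Lemma \ref{Schur}(c) proves \eqref{goal}.

Let $s=1$. For $r\ge\delta(w)/2$ split $H=H_1+H_2$ as above. Use \eqref{ratio}, then Lemma \ref{energy} and \eqref{growth} for $H_1$, and \eqref{far} for $H_2$. The result is
\begin{equation}\label{local}
\int_{S(w,r)}\mu_H(z)\Big|\frac{F(w)}{F(z)}\Big|\delta(z)\,d\lambda(z)\lesssim r\Big(\frac r{\delta(w)}\Big)^{1/8}.
\end{equation}
Multiplying by $2^{-3k}$ and summing over $r=2^k\delta(w)$, $k\ge0$, we get
\begin{equation}\label{global}
\int_{\B}\mu_H(z)P_{0,3}(z,w)\Big|\frac{F(w)}{F(z)}\Big|\delta(z)\,d\lambda(z)\lesssim\delta(w).
\end{equation}

Now take a box $S(b,r)$ with $\delta(b)\le r\le C\delta(b)$. Write $U=U_1+U_2$, where $U_1$ is the part of the integral defining $U$ that is taken over $S(b,4r)$. By Fubini's theorem and \eqref{global},
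\[
\int_{\B}\mu_HU_1\,\delta\,d\lambda\lesssim\nu(S(b,4r))\lesssim r .
\]
If $z\in S(b,r)$ and $a\notin S(b,4r)$, then $P_{0,3}(z,a)\approx P_{0,3}(b,a)$. Hence
\[
U_2(z)\lesssim U(b)\,|F(b)/F(z)|\lesssim|F(b)/F(z)|,
\]
and \eqref{local} with $w=b$ gives $\int_{S(b,r)}\mu_HU_2\,\delta\,d\lambda\lesssim r$. Lemma \ref{box} now yields \eqref{goal}, and Proposition \ref{damp} is proved. \qed

\section{Estimates for the solution}\label{final}

By \eqref{muH}, Lemma \ref{deriv} applies to $H$. The chain rule then gives
\begin{equation}\label{TF}
\delta^i|T^iF^{\pm1}|\lesssim|F|^{\pm1}\Lambda_H^{[i]},\qquad0\le i\le m .
\end{equation}
The type of $|F|$ also gives $|F|\lesssim\delta^{-1/8}$. Thus Lemma \ref{K} applies to the closed form $F\Xi$, and we may define
\[
u=F^{-1}\cK(F\Xi),\qquad g=\varphi-\iota_fu .
\]
Then $\db u=\Xi$, and Proposition \ref{reduce} gives $\db g=\db\varphi-\iota_f\Xi=0$. So $g$ is holomorphic, and $\sum f_jg_j=\iota_fg=1$. It remains to bound $\|g\|_{K_\sigma}$.

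\subsection{The estimate for $u$}
Since $|F|$ has type $(0,\frac18)$, we have $P_{1/4,l}(w,a)|F(w)|\lesssim P_{1/8,l}(w,a)|F(a)|$. Hence $|F|B\lesssim\cP_{1/8,l}(|F|\mu)$, and Lemma \ref{comp} gives
\begin{equation}\label{FB}
\cP_{0,l}(|F|B)\lesssim|F|\,U .
\end{equation}
For $0\le j\le m$, the function $\delta^jT^ju$ is a linear combination of the terms
\[
E=\delta^j\,T^{i_1}(F^{-1})\,\cK\big(T^{i_2}F\cdot T^{i_3}\Xi\big),\qquad i_1+i_2+i_3=j .
\]
We bound $E$ in two ways. Both use \eqref{TF} and the estimate in the proof of Lemma \ref{K}(b), with $q=0$.

First use $\delta^{i_3}|T^{i_3}\Xi|\lesssim B$. The factor $\Lambda_H^{[i_2]}$ has type $(\frac{i_2}2,\frac l2)$, so it can be moved outside the integral. With \eqref{FB} this gives
\begin{equation}\label{E1}
|E|\lesssim\frac{\Lambda_H^{[i_1]}}{|F|}\,\cP_{i_2+i_3,\,m}\big(|F|\Lambda_H^{[i_2]}B\big)
\lesssim\frac{\Lambda_H^{[i_1+i_2]}}{|F|}\,\cP_{0,l}(|F|B)\lesssim\Lambda_H^{[i_1+i_2]}U .
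\end{equation}
Next suppose that $i_3\ge l$, and use $\delta^{i_3}|T^{i_3}\Xi|\lesssim\Lambda^l$. The function $|F|\Lambda^l$ has type $(\frac l2,\frac l2+\frac18)$, so Lemma \ref{Schur}(b) gives
\begin{equation}\label{E2}
|E|\lesssim|F|^{-1}\cP_{l,m}(|F|\Lambda^l)\lesssim\Lambda^l .
\end{equation}
If $j\ge2l$, then either $i_1+i_2\ge l$ or $i_3\ge l$. We conclude from \eqref{E1} and \eqref{E2} that
\begin{equation}\label{u}
\delta^j|T^ju|\lesssim
\begin{cases}1,&0\le j\le m,\\ \Lambda^l+\Lambda_H^lU,&2l\le j\le m.\end{cases}
\end{equation}

\subsection{The estimate for $g$}
The case $j=0$ of \eqref{u} shows that $|g|\lesssim1$. Recall that $m=3l$. In each term of the Leibniz expansion of $T^m(\iota_fu)$, either $f$ receives at least $l$ derivatives or $u$ receives at least $2l$. Since $f,\varphi\in\cS(1)$ and $g$ is holomorphic,
\[
\delta^m|R^mg|=\delta^m|T^mg|\lesssim\Lambda^l+\Lambda_H^lU .
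\]
As $U\lesssim1$, this gives $\mu_g\lesssim\Lambda^{2l}+\Lambda_H^{2l}U$. By \eqref{Lam} and Proposition \ref{damp}, $\|\mu_g\|_{\cC_s}\lesssim1$. Lemma \ref{char} now gives $\|g\|_{K_\sigma}\lesssim1$, and Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{box}}
For $s=1$ we have $|\widetilde k_a|^2=\delta(a)\rho(\cdot,a)^{-2}$. The first inequality follows by summing over the boxes $S(a,2^k\delta(a))$, $k\ge0$.

For the other assertions we may assume that $r\le2$ and that $S(a,r)$ is nonempty, so that $\delta(a)\le2r$. If $\delta(a)\ge r/2$, let $b=a$. Otherwise choose $b$ on the segment $[0,a]$ with $\delta(b)=r/2$. In both cases $\delta(b)\approx r$ and $S(a,r)\subset S(b,C\delta(b))$. This proves the statement about restricting the supremum. If $s>0$, then on $S(a,r)$
\[
|\widetilde k_b|^2\delta^s\gtrsim(\delta/r)^s\gtrsim\delta/r .
\]
If $s=0$, use instead $|\widetilde k_0|^2=1\gtrsim\delta/r$. The second inequality follows. \qed

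\subsection{Proof of Lemma \ref{comp}}
Let $D=\rho(z,a)$. Where $\rho(z,w)\le D/4$ we have $\rho(w,a)\ge D/4$. Splitting dyadically in $\rho(z,w)$, we bound this part of the integral by a constant times
\[
\frac{\delta(a)^l}{D^{l+1/8}}\int_{S(z,D)}\frac{\delta(w)^{l+1/8}}{\rho(z,w)^l}\,d\lambda(w)\lesssim\Big(\frac{\delta(a)}D\Big)^l .
\]
Where $\rho(z,w)>D/4$ we have $\rho(w,a)\le9\rho(z,w)$, and so $\rho(z,w)^l\gtrsim D^3\rho(w,a)^{l-3}$. There the integrand is at most a constant times
\[
(\delta(a)/D)^3\,P_{l-3,\,l+1/8}(a,w),
\]
and \eqref{FR} finishes the proof. \qed

\subsection{Proof of Lemma \ref{deriv}}
Cauchy's estimates give $\mu_h\lesssim\|h\|_\infty^2$. The bounds $B_h,\Lambda_h\lesssim1$ follow from \eqref{FR}. Put $\beta=2l$. The weighted Bergman formula \cite[7.1.2]{Rud} reads
\[
R^mh(z)=c\int_{\B}\frac{R^mh(w)\,\delta(w)^{m+\beta}}{(1-\ip zw)^{m+\beta}}\,d\lambda(w).
\]
Inverting $R^m$ on homogeneous expansions, we obtain
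\[
h(z)-h(0)=\int_{\B}L(\ip zw)R^mh(w)\,\delta(w)^{m+\beta}d\lambda(w),
\]
where
\[
L(x)=\frac c{(m-1)!}\int_0^1\big((1-tx)^{-m-\beta}-1\big)\Big(\log\frac1t\Big)^{m-1}\frac{dt}t .
\]
Since $|1-tx|\approx1-t+|1-x|$ for $|x|<1$, we have $|L^{(i)}(x)|\lesssim|1-x|^{-\beta-i}$. Differentiating and using \eqref{metric} gives
\[
\delta^j|R^jh|\lesssim\cP_{j,\beta}(\mu_h^{1/2})\quad(j\ge1),\qquad
\delta^j|dR^jh|\lesssim\cP_{j+1/2,\beta}(\mu_h^{1/2})\quad(j\ge0).
\]

For $\alpha>0$ and $p\ge2$, factor $P_{\alpha,\beta}=P_{\alpha/2,\,l/p}\,P_{\alpha/2,\,\beta-l/p}$. The second factor is bounded and has bounded $\lambda$-integral. Jensen's inequality and $\mu_h^{p/2}\lesssim\mu_h$ therefore give
\[
\big(\cP_{\alpha,\beta}(\mu_h^{1/2})\big)^p\lesssim\cP_{p\alpha/2,\,l}\,\mu_h .
\]
The choice $\alpha=\frac12$, $p=2$ gives the bound by $B_h^{1/2}$. For $j\ge1$, the choice $\alpha=[j]$, $p=2l/[j]$ gives the bounds by $\Lambda_h^{[j]}$. \qed

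\subsection{Proof of Lemma \ref{char}}
Comparing the norms of homogeneous polynomials gives the standard equivalence
\begin{equation}\label{norm}
\|h\|_{B_2^\sigma}^2-|h(0)|^2\approx\int_{\B}|\delta^jR^jh|^2\delta^s\,d\lambda,\qquad l\le j\le m .
\end{equation}
Fix $a$, and write $\rho=\rho(\cdot,a)$ and $V_a=\delta^l\rho^{-l-s}$. By \eqref{FR},
\[
\int_{\B}V_a^2\,\delta^s\,d\lambda\lesssim\|k_a\|^2 .
\]
We have $\rho^{-s}\lesssim|k_a|$, and for $i\ge1$,
\[
|R^ik_a|\lesssim\rho^{-s-i},\qquad |k_aR^i(1/k_a)|\lesssim\rho^{-s-i}/|k_a| .
\]

Suppose first that $\|h\|_\infty^2+\|\mu_h\|_{\cC_s}\le1$. Expand $R^m(hk_a)$, and separate the terms in which $h$ receives at least $l$ derivatives from the rest. Lemma \ref{deriv} gives
\[
\delta^m|R^m(hk_a)|\lesssim\Lambda_h^l|k_a|+V_a .
\]
Hence $\|hk_a\|\lesssim\|k_a\|$ by \eqref{Lam} and \eqref{norm}.

Conversely, suppose that $\|h\|_{K_\sigma}\le1$. Then $|h|\le1$, and so $\delta^j|R^j(hk_a)|\lesssim|k_a|$ for $j\le m$. Expanding $R^m\big((hk_a)\cdot k_a^{-1}\big)$ gives
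\[
\delta^m|k_aR^mh|\lesssim\sum_{j=l}^m\delta^j|R^j(hk_a)|+V_a .
\]
Thus $\|\mu_h\|_{\cC_s}\lesssim1$ by \eqref{norm}.

Finally, if $h_1,h_2$ lie in the unit ball of $K_\sigma$, then $\mu_{h_1h_2}\lesssim\Lambda_{h_1}^{2l}+\Lambda_{h_2}^{2l}$ by Lemma \ref{deriv}. So $\|h_1h_2\|_{K_\sigma}\lesssim1$. \qed

\end{document}
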